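\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\d}{\mathrm d}
\renewcommand{\i}{\mathrm i}
\newcommand{\e}{\mathrm e}
\newcommand{\R}{\mathbb R}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Biorthogonal measures and their Fredholm determinants:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cafasso and Claeys proved that a class of double contour integral kernels defines biorthogonal measures. They also expressed the multiplicative statistics of these measures as a matrix determinant and as three different Fredholm determinants, which links them to polymer partition functions. We give a short proof of these results. One telescoping sum biorthogonalizes the kernel, whether or not its parameters are distinct, and Fubini's theorem shows that the three Fredholm series agree term by term. The proof uses no confluent limits and no operator theory.
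\end{abstract}

\section{Introduction}

We consider complex measures on $\R^N$ of the form
\begin{equation}\label{mu}
\d\mu_N(\vec x)=\frac1{N!}\det\big(L_N(x_j,x_k)\big)_{j,k=1}^N\prod_{k=1}^N\d x_k,
\end{equation}
with kernel
\begin{equation}\label{L}
L_N(x,x')=\frac1{(2\pi\i)^2}\int_\Sigma\d u\int_\ell\d v\,\frac{W(v)}{W(u)}\frac{\e^{-vx+ux'}}{v-u}.
\end{equation}
Particular functions $W$ give the Gaussian and Laguerre ensembles with external source \cite{BH,BBP}, products of Ginibre matrices \cite{KZ}, and a signed measure attached to the O'Connell--Yor polymer \cite{IS1}. Cafasso and Claeys \cite{CC} treated general $W$. They showed that $\mu_N$ is biorthogonal in the sense of \cite{Bor}, computed its multiplicative statistics, and deduced formulas for the Log Gamma and mixed polymers. The aim of this paper is to give a simpler proof of their general theorems, under the same hypothesis.

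\begin{assumption}\label{ass}
There is a strip $\mathcal S=\{c_-<\Re z<c_+\}$ such that:
\begin{enumerate}
\item $W\not\equiv0$ is analytic in $\mathcal S$, and $W(z)=O(|z|^{-\epsilon})$ as $z\to\infty$ in $\mathcal S$ for some $\epsilon>0$;
\item $\ell\subset\mathcal S$ is a vertical line, oriented upwards;
\item $\Sigma\subset\mathcal S$ is a positively oriented simple closed contour to the left of $\ell$. The function $W$ does not vanish on $\Sigma$, and its zeros inside $\Sigma$, listed with multiplicity, are $a_1,\dots,a_N$.
\end{enumerate}
\end{assumption}

The first theorem describes $\mu_N$ and its marginals
\[
\rho_{n,N}(x_1,\dots,x_n):=\frac1{(N-n)!}\int_{\R^{N-n}}\det\big(L_N(x_j,x_k)\big)_{j,k=1}^N\prod_{k=n+1}^N\d x_k .
\]

\begin{theorem}[{\cite[Theorem 1.2]{CC}}]\label{thm:bio}
Let Assumption \ref{ass} hold.
\begin{enumerate}
\item We have $\int_\R L_N(x,y)L_N(y,x')\,\d y=L_N(x,x')$, $\int_\R L_N(x,x)\,\d x=N$, and
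\begin{equation}\label{marg}
\rho_{n,N}(x_1,\dots,x_n)=\det\big(L_N(x_j,x_k)\big)_{j,k=1}^n,\qquad n=1,\dots,N.
\end{equation}
\item For distinct $a_1,\dots,a_N$, put $\psi_m(y):=\frac1{2\pi\i W'(a_m)}\int_\ell\frac{W(v)y^{-v}}{v-a_m}\,\d v$. Then
\begin{gather}
L_N(x,x')=\sum_{m=1}^N\e^{a_mx'}\psi_m(\e^x),\qquad \int_\R\e^{a_kx}\psi_m(\e^x)\,\d x=\delta_{km},\label{distinctL}\\
\d\mu_N(\vec x)=\frac1{N!}\det\big(\e^{a_mx_k}\big)_{k,m=1}^N\det\big(\psi_m(\e^{x_k})\big)_{m,k=1}^N\prod_{k=1}^N\d x_k.\label{distinct}
\end{gather}
\item For $a_1=\dots=a_N=a$, put $\phi_m(y):=\frac{y^a}{2\pi\i}\int_\ell\frac{W(v)y^{-v}}{(v-a)^{N-m+1}}\,\d v$. Then
\begin{equation}\label{confluent}
\d\mu_N(\vec x)=\frac1{Z_N}\prod_{j<k}(x_k-x_j)\ \det\big(\phi_m(\e^{x_k})\big)_{m,k=1}^N\prod_{k=1}^N\d x_k,
\end{equation}
where $Z_N\neq0$ is the constant which makes the total mass equal to $1$.
\end{enumerate}
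\end{theorem}

The second theorem concerns the multiplicative statistics
\[
\mu_N[\sigma]:=\int_{\R^N}\prod_{k=1}^N\big(1-\sigma(x_k)\big)\,\d\mu_N(\vec x).
\]
As in \cite{CC}, a Fredholm determinant means the series
\begin{equation}\label{series}
\det(1-T)_{L^2(\gamma)}:=\sum_{n=0}^\infty\frac{(-1)^n}{n!}\int_{\gamma^n}\det\big(T(z_j,z_k)\big)_{j,k=1}^n\prod_{j=1}^n\d z_j .
\end{equation}
Three kernels occur. They are $\sigma(x)L_N(x,x')$ on $\R$, the kernel
\begin{gather}
H_N^\sigma(y,y'):=\int_\R\sigma(x)\Psi_1(\e^{y+x})\Psi_2(\e^{y'+x})\,\d x,\label{H}\\
\Psi_1(s):=\frac1{2\pi\i}\int_\Sigma\frac{s^u}{W(u)}\,\d u,\qquad \Psi_2(s):=\frac1{2\pi\i}\int_\ell s^{-v}W(v)\,\d v,\notag
\end{gather}
on $(0,\infty)$, and the kernel
\begin{equation}\label{K}
K_{N,t}(u,u'):=\frac1{(2\pi\i)^2}\int_\ell\frac{\pi\e^{t(v-u)}}{\sin\pi(u-v)}\frac{W(v)}{W(u)}\frac{\d v}{v-u'}
\end{equation}
on $\Sigma$. We write $a_{\min}$ and $a_{\max}$ for the least and greatest of the numbers $\Re a_m$.

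\begin{theorem}[{\cite[Theorem 1.7]{CC}}]\label{thm:det}
Let Assumption \ref{ass} hold, and let $\sigma:\R\to\mathbb C$ be bounded and measurable.
\begin{enumerate}
\item For distinct and for equal $a_1,\dots,a_N$ respectively,
\[
\mu_N[\sigma]=\det\Big(\int_\R(1-\sigma(x))\e^{a_mx}\psi_k(\e^x)\,\d x\Big)_{m,k=1}^N
\]
and
\[
\mu_N[\sigma]=\frac{\det\big(\int_\R(1-\sigma(x))x^{m-1}\phi_k(\e^x)\,\d x\big)_{m,k=1}^N}{\det\big(\int_\R x^{m-1}\phi_k(\e^x)\,\d x\big)_{m,k=1}^N}.
\]
\item In all cases, $\mu_N[\sigma]=\det(1-\sigma L_N)_{L^2(\R)}$.
\item Suppose that, for some $\epsilon>0$, $W(z)=O(|z|^{-1-\epsilon})$ as $z\to\infty$ in $\mathcal S$ and $\sigma(x)=O(\e^{(a_{\max}-a_{\min}+\epsilon)x})$ as $x\to-\infty$. Then $\mu_N[\sigma]=\det(1-H_N^\sigma)_{L^2(0,\infty)}$.
\item Suppose that $a_{\max}-a_{\min}<1$, and choose the contours so that $\Re(v-u)<1$ for $u\in\Sigma$, $v\in\ell$. Then, for $t\in\R$ and $\sigma_t(x)=\frac1{1+\e^{-x-t}}$, we have $\mu_N[\sigma_t]=\det(1+K_{N,t})_{L^2(\Sigma)}$.
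\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{CC}, part 4 also assumes $W(z)=O(|z|^{-1-\epsilon})$, which we do not need. The choice of contours in part 4 is made there in the proof rather than in the statement. It cannot be omitted, see Remark \ref{rem:contour}.
\end{remark}

The third theorem is a differential identity. For $\sigma_t(x):=\sigma(x+t)$ and $Z_{N,t}:=N!\,\mu_N[\sigma_t]\ne0$, define
\[
\widetilde\kappa_{N,t}(x_1):=\frac N{Z_{N,t}}\int_{\R^{N-1}}\det\big(L_N(x_j,x_k)\big)_{j,k=1}^N\prod_{k=2}^N(1-\sigma_t(x_k))\,\d x_k .
\]
Then $\kappa_{N,t}:=(1-\sigma_t)\widetilde\kappa_{N,t}$ is the one-point function of the deformed measure $\prod_k(1-\sigma_t(x_k))\,\d\mu_N/\mu_N[\sigma_t]$.

\begin{theorem}[{\cite[Theorem 1.10]{CC}}]\label{thm:der}
Let Assumption \ref{ass} hold, and let $\sigma$ be $C^1$ with $\sigma$ and $\sigma'$ bounded. Wherever $\mu_N[\sigma_t]\neq0$,
\begin{equation}\label{der}
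\frac{\d}{\d t}\log\mu_N[\sigma_t]=-\int_\R\sigma'(x+t)\,\widetilde\kappa_{N,t}(x)\,\d x.
\end{equation}
For $\sigma(x)=\frac1{1+\e^{-x}}$, the right hand side equals $-\int_\R\sigma_t(x)\kappa_{N,t}(x)\,\d x$.
\end{theorem}

The minus sign in \eqref{der} is missing from the statement in \cite{CC}. It is needed, since $\mu_N[\sigma_t]$ decreases with $t$ when $\mu_N$ is positive and $0\le\sigma\le1$ is increasing.

\medskip

In \cite{CC}, Theorem \ref{thm:bio} is proved first for distinct zeros. Part 1 is then extended by continuity in $\vec a$, and part 3 is a separate computation. For parts 3 and 4 of Theorem \ref{thm:det}, the kernels are conjugated into trace-class operators and factored in two ways through four Hilbert--Schmidt operators. Theorem \ref{thm:der} is derived from the Jacobi identity and a study of oblique projections. Two later works return to these questions. Claeys and Zhang \cite{CZ} identify the measures \eqref{mu} with ensembles of derivative type, again treating confluent cases separately. Bothner, Cafasso, Jaconelli and Tarricone \cite[Section 2]{BCJT} prove a version of part 3 of Theorem \ref{thm:det}, again by a Hilbert--Schmidt factorization.

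Our proof consists of two computations.
\begin{itemize}
\item We divide the zeros out of $W$ one at a time. The kernel then telescopes into a biorthogonal sum, and multiplicities play no role (Proposition \ref{prop:tel}).
\item We expand the determinants in \eqref{series} over permutations. Each permutation contributes the same contour integral to all three series (Proposition \ref{prop:three}).
\end{itemize}
Neither device is new. For specific $W$, telescoping is the usual way to pass from known biorthogonal functions to a double integral, see \cite[Section 2.2.2]{AvMW}, \cite[Proposition 5.1]{KZ} and, recently, \cite{WW}. The functions \eqref{FG} below generalize those in these works and in \cite[Section 4.1]{IS1}. The second computation is a termwise form of $\det(1-AB)=\det(1-BA)$, and the Laplace integrals in it are those of \cite[Lemma 8.8]{BCF} and \cite[Section 3]{CC}. Our contribution is to show that the two computations suffice in full generality. Apart from them, we use only Cauchy's theorem, Fourier inversion, Euler's beta integral, and the Cauchy--Binet and Andr\'eief formulas.

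\paragraph{Outline.} Sections \ref{sec:bio}, \ref{sec:det} and \ref{sec:der} prove Theorems \ref{thm:bio}, \ref{thm:det} and \ref{thm:der}, in that order. Section \ref{sec:pol}, which is not needed for these proofs, recovers the applications to polymer partition functions. We do not revisit the small temperature limits of \cite{CC}.

\section{Biorthogonal structure}\label{sec:bio}

We begin by recalling Fourier inversion in a strip.

\begin{lemma}\label{lem:F}
Let $g$ be analytic in $\mathcal S$ with $g(z)=O(|z|^{-1-\epsilon})$, and put $\check g(x):=\frac1{2\pi\i}\int_\ell g(v)\e^{-vx}\,\d v$. For $u$ in a compact subset of $\mathcal S$, the function $\e^{ux}\check g(x)$ decays exponentially as $x\to\pm\infty$, uniformly in $u$, and
\[
\int_\R\e^{ux}\check g(x)\,\d x=g(u).
\]
\end{lemma}

\begin{proof}
By Cauchy's theorem, $\ell$ may be replaced by any vertical line in $\mathcal S$. Thus $\check g(x)=O(\e^{-cx})$ on $\R$ for every $c\in(c_-,c_+)$, and taking $c$ on either side of the compact set gives the decay. The line through $u$ gives $\e^{ux}\check g(x)=\frac1{2\pi}\int_\R g(u+\i s)\e^{-\i sx}\,\d s$. Now apply Fourier inversion at $s=0$.
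\end{proof}

For $k=0,\dots,N$, let
\[
W_k(z):=\frac{W(z)}{(z-a_{k+1})\cdots(z-a_N)},\qquad\text{so that}\qquad W_N=W,\quad W_k(z)=(z-a_k)W_{k-1}(z).
\]
These functions are analytic in $\mathcal S$, and $W_0$ has no zeros on or inside $\Sigma$. Lemma \ref{lem:F} applies to $W_0,\dots,W_{N-1}$. For $k=1,\dots,N$, we set
\begin{equation}\label{FG}
F_k(x):=\frac1{2\pi\i}\int_\Sigma\frac{\e^{ux}}{W_k(u)}\,\d u,\qquad G_k(x):=\frac1{2\pi\i}\int_\ell W_{k-1}(v)\e^{-vx}\,\d v.
\end{equation}

\begin{proposition}\label{prop:tel}
For arbitrary $a_1,\dots,a_N$, the products $F_jG_k$ are integrable, and
\begin{equation}\label{bio}
L_N(x,x')=\sum_{k=1}^NG_k(x)F_k(x'),\qquad\int_\R F_j(x)G_k(x)\,\d x=\delta_{jk}.
\end{equation}
\end{proposition}

\begin{proof}
Since $(v-a_k)-(u-a_k)=v-u$, we have
\[
\frac{W_k(v)}{W_k(u)}-\frac{W_{k-1}(v)}{W_{k-1}(u)}=(v-u)\frac{W_{k-1}(v)}{W_k(u)}.
\]
Summing over $k$ gives
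\[
\frac{W(v)}{W(u)}\frac1{v-u}=\sum_{k=1}^N\frac{W_{k-1}(v)}{W_k(u)}+\frac{W_0(v)}{W_0(u)}\frac1{v-u}.
\]
Insert this in \eqref{L}. The last term is analytic in $u$ inside $\Sigma$ and contributes nothing, which proves the first identity.

By Lemma \ref{lem:F} and Fubini's theorem, $F_jG_k$ is integrable and
\[
\int_\R F_j(x)G_k(x)\,\d x=\frac1{2\pi\i}\int_\Sigma\frac{W_{k-1}(u)}{W_j(u)}\,\d u.
\]
If $k>j$, the integrand is a polynomial and we get $0$. If $k\le j$, it equals $1/\prod_{m=k}^j(u-a_m)$, whose poles all lie inside $\Sigma$. We then get its coefficient of $1/u$ at infinity, which is $\delta_{jk}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bio}]
\emph{Part 1.} The first two identities are immediate from \eqref{bio}. The marginals follow by the standard argument. By \eqref{bio},
\begin{equation}\label{prod}
\det\big(L_N(x_j,x_k)\big)=\det\big(G_j(x_k)\big)\det\big(F_j(x_k)\big)=\sum_{p,q\in S_N}\sgn(pq)\prod_{k=1}^NG_{p(k)}(x_k)F_{q(k)}(x_k).
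\end{equation}
In particular, $\mu_N$ is a finite complex measure. Integration over $x_{n+1},\dots,x_N$ keeps only the pairs with $p(k)=q(k)$ for all $k>n$. Group these pairs by the set $J=\{p(1),\dots,p(n)\}=\{q(1),\dots,q(n)\}$. For each $J$ there are $(N-n)!$ choices of the common values $p(n+1),\dots,p(N)$, so
\[
\rho_{n,N}(x_1,\dots,x_n)=\sum_{|J|=n}\det\big(G_j(x_k)\big)_{j\in J,\,k\le n}\,\det\big(F_j(x_k)\big)_{j\in J,\,k\le n}.
\]
This is \eqref{marg}, by the Cauchy--Binet formula. The case $n=0$ shows that $\mu_N$ has total mass $1$.

\emph{Part 2.} The formula for $L_N$ is the residue theorem for the $u$-integral in \eqref{L}, and \eqref{distinct} follows by taking determinants. Lemma \ref{lem:F} with $g(v)=\frac{W(v)}{W'(a_m)(v-a_m)}$ gives $\int_\R\e^{a_kx}\psi_m(\e^x)\,\d x=g(a_k)=\delta_{km}$.

\emph{Part 3.} Here $G_k(x)=\e^{-ax}\phi_k(\e^x)$ by definition. The function $\e^{-ax}F_k(x)$ is the residue of $\frac{\e^{(u-a)x}}{W_0(u)(u-a)^k}$ at $u=a$, so it is a polynomial in $x$ with leading term $\frac{x^{k-1}}{(k-1)!\,W_0(a)}$. Hence \eqref{prod} gives \eqref{confluent}, with $Z_N=W_0(a)^N\prod_{k=1}^Nk!$.
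\end{proof}

\section{Determinant identities}\label{sec:det}

This section proves Theorem \ref{thm:det}. Parts 1 and 2 follow from Theorem \ref{thm:bio} in the classical way, as in \cite{CC}.

\subsection{Matrix determinants}

Andr\'eief's formula states that, if all products $wf_jg_k$ are integrable,
\[
\frac1{N!}\int_{\R^N}\det\big(f_j(x_k)\big)\det\big(g_j(x_k)\big)\prod_{k=1}^Nw(x_k)\,\d x_k=\det\Big(\int_\R wf_jg_k\,\d x\Big)_{j,k=1}^N.
\]
Apply it with $w=1-\sigma$ to \eqref{distinct} and \eqref{confluent}, and with $w=1$ to the normalization of \eqref{confluent}. Integrability holds by Lemma \ref{lem:F}. This proves part 1.

\subsection{Fredholm determinants}

Expanding $\prod_k(1-\sigma(x_k))$ and using the symmetry of $\mu_N$, we get
\[
\mu_N[\sigma]=\sum_{n=0}^N(-1)^n\binom Nn\int_{\R^N}\prod_{j=1}^n\sigma(x_j)\,\d\mu_N=\sum_{n=0}^N\frac{(-1)^n}{n!}\int_{\R^n}\rho_{n,N}(x_1,\dots,x_n)\prod_{j=1}^n\sigma(x_j)\,\d x_j.
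\]
By \eqref{marg}, these are the terms $n\le N$ of the series $\det(1-\sigma L_N)_{L^2(\R)}$. The other terms vanish, because $L_N$ has rank $N$ by \eqref{bio}. This proves part 2.

\medskip

Parts 3 and 4 are proved together. Let $\sigma$ be bounded and measurable, with $\sigma(x)=O(\e^{\theta x})$ as $x\to-\infty$ for some $\theta>0$. Define
\begin{align*}
\widehat\sigma(s)&:=\int_\R\sigma(x)\e^{-sx}\,\d x\qquad(0<\Re s<\theta),\\
K_N^\sigma(u,u')&:=-\frac1{(2\pi\i)^2}\int_\ell\widehat\sigma(v-u)\frac{W(v)}{W(u)}\frac{\d v}{v-u'}.
\end{align*}
The next statement does not require Assumption \ref{ass}.

\begin{proposition}\label{prop:three}
Let $\Sigma$ be a finite union of closed contours and $\ell$ a vertical line, with $0<\Re(v-u)<\theta$ for $u\in\Sigma$, $v\in\ell$. Let $W$ be continuous on $\Sigma\cup\ell$ and nonzero on $\Sigma$, with $W(v)/(1+|v|)$ integrable on $\ell$. Then the series $\det(1-\sigma L_N)_{L^2(\R)}$ and $\det(1+K_N^\sigma)_{L^2(\Sigma)}$ agree term by term. If $W$ is integrable on $\ell$, they also agree term by term with $\det(1-H_N^\sigma)_{L^2(0,\infty)}$.
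\end{proposition}

\begin{proof}
Put $\d\omega(u,v):=\frac{W(v)}{W(u)}\frac{\d u\,\d v}{(2\pi\i)^2}$. It suffices to show that, for every $n$ and every permutation $p\in S_n$, the integral $\int\prod_{j=1}^nT(z_j,z_{p(j)})\,\d z_j$ equals
\[
I_p:=\int_{(\Sigma\times\ell)^n}\prod_{j=1}^n\frac{\widehat\sigma(v_j-u_j)}{v_j-u_{p(j)}}\,\d\omega(u_j,v_j)
\]
for each of $T=-K_N^\sigma$, $\sigma L_N$ and $H_N^\sigma$. On $\Sigma\times\ell$, the number $\Re(v-u)$ stays in a compact subinterval of $(0,\theta)$. Hence $\int_\R|\sigma(x)\e^{-(v-u)x}|\,\d x$, $\int_0^\infty|\e^{-(v-u)y}|\,\d y$ and $(1+|v|)/|v-u|$ are bounded there. All multiple integrals below therefore converge absolutely, and Fubini's theorem applies.

For $T=-K_N^\sigma$, the claim is the definition of $K_N^\sigma$.

For $T=\sigma L_N$, name the integration variables in the factor $L_N(x_j,x_{p(j)})$ as $u_{p(j)}$ and $v_j$. Then
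\[
\prod_{j=1}^n\sigma(x_j)L_N(x_j,x_{p(j)})=\int_{(\Sigma\times\ell)^n}\prod_{j=1}^n\frac{\sigma(x_j)\e^{-(v_j-u_j)x_j}}{v_j-u_{p(j)}}\,\d\omega(u_j,v_j).
\]
Integrating each $x_j$ over $\R$ gives $I_p$.

For $T=H_N^\sigma$, do the $x$-integral in \eqref{H} first. This yields $H_N^\sigma(y,y')=\int\widehat\sigma(v-u)\,\e^{uy-vy'}\,\d\omega(u,v)$, so
\[
\prod_{j=1}^nH_N^\sigma(y_j,y_{p(j)})=\int_{(\Sigma\times\ell)^n}\prod_{j=1}^n\widehat\sigma(v_j-u_j)\,\e^{-(v_j-u_{p(j)})y_{p(j)}}\,\d\omega(u_j,v_j).
\]
Integrating each $y_{p(j)}$ over $(0,\infty)$ gives $I_p$.
\end{proof}

For part 3, take $\theta=a_{\max}-a_{\min}+\epsilon$. Shrink $\Sigma$ to circles of radius $r$ around the distinct points among $a_1,\dots,a_N$, and then move $\ell$ to $\Re v=a_{\max}+2r$. For small $r>0$, Cauchy's theorem shows that $L_N$, $\Psi_1$ and $\Psi_2$ are unchanged, and
\[
r\le\Re(v-u)\le a_{\max}-a_{\min}+3r<\theta .
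\]
Proposition \ref{prop:three} and part 2 now give part 3.

For part 4, take $\theta=1$. The substitution $\xi=\e^{-x-t}$ gives
\[
\widehat\sigma_t(s)=\e^{ts}\int_0^\infty\frac{\xi^{s-1}}{1+\xi}\,\d\xi=\frac{\pi\e^{ts}}{\sin\pi s},
\]
so $K_N^{\sigma_t}=K_{N,t}$. Proposition \ref{prop:three} and part 2 give part 4, which completes the proof of Theorem \ref{thm:det}.\qed

\begin{remark}\label{rem:contour}
The same proof gives $\mu_N[\sigma]=\det(1+K_N^\sigma)_{L^2(\Sigma)}$ for every $\sigma$ as above, provided that $\Re(v-u)<\theta$ on the contours. Such a condition is necessary already in part 4. Take $N=1$, $W(z)=z\e^{z^2/2}$, $\Sigma=\{|u|=\frac14\}$, and $\ell=c+\i\R$ with $c=\frac12$ or $c=\frac32$. Taking residues at $u=0$, the terms $n\ge2$ of the series vanish, and
\[
\det(1+K_{1,t})_{L^2(\Sigma)}=1-\frac1{2\pi\i}\int_\ell\frac{\pi\e^{tv+v^2/2}}{\sin\pi v}\,\d v.
\]
The values for the two lines differ by $\e^{t+1/2}$, while $\mu_1$ is the same for both.
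\end{remark}

\section{Logarithmic derivatives}\label{sec:der}

\begin{proof}[Proof of Theorem \ref{thm:der}]
The measure $\mu_N$ is finite and $\sigma,\sigma'$ are bounded, so we may differentiate $\mu_N[\sigma_t]$ under the integral sign. By symmetry,
\[
\frac{\d}{\d t}\mu_N[\sigma_t]=-N\int_{\R^N}\sigma'(x_1+t)\prod_{k=2}^N(1-\sigma_t(x_k))\,\d\mu_N(\vec x)=-\mu_N[\sigma_t]\int_\R\sigma'(x+t)\,\widetilde\kappa_{N,t}(x)\,\d x .
\]
This is \eqref{der}. For $\sigma(x)=\frac1{1+\e^{-x}}$, use $\sigma'=\sigma(1-\sigma)$.
\end{proof}

\section{Polymer partition functions}\label{sec:pol}

In this section $\sigma_t(x)=\frac1{1+\e^{-x-t}}$. We start from the same Laplace transform formulas as \cite{CC}.

\paragraph{The models.} Let $\alpha_1,\dots,\alpha_n$ and $a_1,\dots,a_N$ be real with $\alpha_j>a_k$, and let $\tau>0$. Take independent inverse Gamma variables $d_{j,k}$ with parameters $\alpha_j-a_k$, and independent Brownian motions $B_k$ with drifts $a_k$. The Log Gamma \cite{Sep}, O'Connell--Yor \cite{OY} and mixed \cite{BCFV} partition functions are $Z^{\Gamma}_{n,N}$, $Z^{\rm OY}_{1,N}$ and $\sum_{k=1}^NZ^\Gamma_{N,k}Z^{\rm OY}_{k,N}$, where
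\[
Z^\Gamma_{n,k}=\sum_{\pi}\prod_{(j,m)\in\pi}d_{j,m},\qquad
Z^{\rm OY}_{k,N}=\int_{0=s_{k-1}<\dots<s_N=\tau}\e^{\sum_{m=k}^N(B_m(s_m)-B_m(s_{m-1}))}\,\d s_k\cdots\d s_{N-1},
\]
and $\pi$ runs over the up-right paths from $(1,1)$ to $(n,k)$. To the three models we attach, respectively,
\begin{equation}\label{Ws}
W(z)=\frac{\prod_{j=1}^n\Gamma(\alpha_j-z)}{\prod_{k=1}^N\Gamma(z-a_k)},\qquad
\frac{\e^{\tau z^2/2}}{\prod_{k=1}^N\Gamma(z-a_k)},\qquad
\e^{\tau z^2/2}\prod_{j=1}^N\frac{\Gamma(\alpha_j-z)}{\Gamma(z-a_j)}.
\end{equation}

\paragraph{Fredholm determinant identities.} Let $Z$ denote the partition function. Fix $0<\delta_1<\min\{\delta_2,1-\delta_2\}$, and take $\Sigma=\{|u|=\delta_1\}$ and $\ell=\delta_2+\i\R$. Then
\begin{equation}\label{known}
\mathbb E\big[\e^{-\e^tZ}\big]=\det(1+K_{N,t})_{L^2(\Sigma)}
\end{equation}
in the following two cases.
\begin{itemize}
\item[(a)] The Log Gamma polymer with $n\ge N$, $0\le a_k<\delta_1$ and $\alpha_j>\delta_2$, by \cite[Corollary 1.8]{BCR}.
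\item[(b)] The O'Connell--Yor polymer with $|a_k|<\delta_1$, by \cite[Corollary 4.2]{OC} and \cite[Theorem 2]{BCR}.
\end{itemize}
The remaining model has a formula of a different shape.
\begin{itemize}
\item[(c)] For the mixed polymer, suppose that all $\alpha_j>0$ and that no two $a_k$ differ by a nonzero integer. Let $\Sigma$ enclose $a_1,\dots,a_N$ but none of the points $a_k-1,a_k-2,\dots$, and let $\ell$ lie between $\Sigma$ and the $\alpha_j$. Put
\[
U_k(z):=\e^{\tau z^2/2}\prod_{j=1}^k\frac{z-a_j}{z-\alpha_j}\prod_{j=1}^N\frac{\Gamma(1+\alpha_j-z)}{\Gamma(1+z-a_j)}.
\]
By \cite[Proposition 4.5]{IS2}, we have $\mathbb E[\e^{-\e^tZ}]=\det(1-\sigma_tM)_{L^2(\R)}$ with
\[
M(x',x)=\sum_{k=1}^N\frac1{(2\pi\i)^2}\int_\Sigma\d u\int_{\i\R}\d v\,\frac{(\alpha_k-a_k)\,U_{k-1}(v)}{(\alpha_k-v)(u-a_k)\,U_{k-1}(u)}\,\e^{-vx+ux'}.
\]
\end{itemize}

\paragraph{Associated biorthogonal measures.}

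\begin{corollary}[{\cite[Sections 5--7]{CC}}]
In case {\rm(a)} with $n>N$, and in cases {\rm(b)} and {\rm(c)}, the function \eqref{Ws} satisfies Assumption \ref{ass}, so that Theorem \ref{thm:bio} describes $\mu_N$. Moreover,
\[
\mathbb E\big[\e^{-\e^tZ}\big]=\mu_N[\sigma_t],\qquad \frac{\d}{\d t}\log\mathbb E\big[\e^{-\e^tZ}\big]=-\int_\R\sigma_t(x)\kappa_{N,t}(x)\,\d x.
\]
\end{corollary}

\begin{proof}
By Stirling's formula, $W$ decays exponentially in a strip containing $\Sigma$ and $\ell$, and its zeros inside $\Sigma$ are $a_1,\dots,a_N$. In cases (a) and (b) we have $\Re(v-u)\le\delta_1+\delta_2<1$, so the first identity is \eqref{known} combined with part 4 of Theorem \ref{thm:det}.

In case (c), move the $v$-contour to $\ell$, which crosses no poles. The sum telescopes as in Proposition \ref{prop:tel}, because
\[
\frac{(\alpha_k-a_k)\,U_{k-1}(v)}{(\alpha_k-v)(u-a_k)\,U_{k-1}(u)}=\frac1{v-u}\left(\frac{U_k(v)}{U_k(u)}-\frac{U_{k-1}(v)}{U_{k-1}(u)}\right).
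\]
Since $U_N=(-1)^NW$ and $1/U_0$ is analytic inside $\Sigma$, we get $M(x',x)=L_N(x,x')$. The first identity then follows from part 2 of Theorem \ref{thm:det}.

In all cases, the second identity follows from Theorem \ref{thm:der}.
\end{proof}

\begin{remark}
The case $n=N$ of (a) is also considered in \cite[Section 5]{CC}, but it does not satisfy Assumption \ref{ass}. Indeed, $|W(x+\i y)|$ is then of order $|y|^{\sum_j(\alpha_j+a_j-2x)}$, and the exponent is positive at $x=a_{\min}$. We make no claim about the measure $\mu_N$ in this case. However, Proposition \ref{prop:three} needs decay only on $\ell$. Together with \eqref{known}, it gives
\[
\mathbb E\big[\e^{-\e^tZ}\big]=\det(1-\sigma_tL_N)_{L^2(\R)}\qquad\text{whenever }\sum_{j=1}^N(\alpha_j+a_j-2\delta_2)<0 .
\]
This is the identity from which the large deviation analysis in \cite{CM} starts.
\end{remark}

\end{document}
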